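# On the size of the moments of Student's $t$-statistic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T_n$ be the $t$-statistic of $n$ i.i.d. observations with distribution $F$. We determine $(\mathrm E(1+|T_n|)^r)^{1/r}$ up to absolute constants, for every $F$, every $n\ge2$ and every $r\ge1$, by an explicit double integral. The estimate also gives two-sided tail bounds and a criterion for convergence of moments in arbitrary arrays. Jonsson proved that $T_n\xrightarrow{d}T$ implies $\mathrm E|T_n|^r\to\mathrm E|T|^r$ for fixed $r$, once some $\mathrm E|T_{n_0}|^r$ is finite. We obtain the asymptotics of $\mathrm E|T_n|^r$ without assuming convergence in distribution. We also characterize the laws for which $\|T_n\|_r/\|T\|_r\to1$ in the whole range $r=o(n)$.

## 1. Introduction

Let $X,X_1,X_2,\dots$ be independent with common distribution $F$. For $n\ge2$, put
$$
S_n=\sum_{i=1}^nX_i,\qquad V_n^2=\sum_{i=1}^nX_i^2,\qquad Q=(n-1)\hat\sigma_n^2=\sum_{i=1}^n(X_i-S_n/n)^2 .
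$$
The *$t$-statistic* is $T_n=S_n/(\sqrt n\,\hat\sigma_n)$ and the *self-normalized sum* is $W_n=S_n/V_n$. Each is set to $0$ when its denominator vanishes. When $Q>0$,
$$
\frac{|S_n|}{\sqrt{2Q}}\le|T_n|\le\frac{|S_n|}{\sqrt Q},\qquad T_n=W_n\sqrt{\frac{n-1}{n-W_n^2}}. \tag{1}
$$
We write $\|Y\|_r=(\mathrm E|Y|^r)^{1/r}$.

Jonsson [10] found necessary and sufficient conditions for $\mathrm E|T_n|^r<\infty$. He also showed that $\mathrm E|T_n|^r\to\mathrm E|T|^r$ if $T_n\xrightarrow{d}T$ and $\mathrm E|T_{n_0}|^r<\infty$ for some $n_0$. The latter result rests on the sub-Gaussian bound of Giné, Götze and Mason [5] for tight sequences $\{W_n\}$. Tightness was characterized by Griffin [6], and convergence by Chistyakov and Götze [1]. Normal limits of arrays are treated in [12], tails for fixed $n$ and regular densities in [16], and moments of limit laws in [13].

For ordinary sums, moments and tails are known up to absolute constants by work of Latała [11] and of Hitczenko and Montgomery-Smith [8]. We know of no such result for $T_n$, and this leads to three questions. How large is $\mathrm E|T_n|^r$ for arbitrary $F$, $n$ and $r$? What replaces Jonsson's limit theorem when $\{T_n\}$ does not converge? When it does converge, how fast may $r$ grow with $n$?

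## 2. Summary

Theorem 3.1 answers the first question. It gives an explicit function $\Theta_{n,r}$ of the two sample extremes such that
$$
c\,\|\Theta_{n,r}\|_r\le\big\|1+|T_n|\big\|_r\le C\,\|\Theta_{n,r}\|_r\qquad(n\ge2,\ r\ge1),
$$
with absolute constants and no assumption on $F$. Section 4 deduces two-sided tail bounds, and a necessary and sufficient condition for convergence of moments when $F$ varies with $n$.

Theorem 5.1 answers the second question. For every non-degenerate $F$ with some $\mathrm E|T_{n_0}|^r$ finite, $\mathrm E|T_n|^r/\mathrm E|W_n|^r$ has an explicit limit.

Theorem 6.3 answers the third. Moments converge in the whole range $r=o(n)$ exactly when some moment of some $T_{n_0}$ is finite, $F$ has no atom outside the origin, and $|T|$ is not a.s. equal to $1$. For normal $F$ this range cannot be enlarged.

*Remark.* Quantile representations and conditioning on extremes are standard tools; see [2] and, for $T_n$, [7]. The blocking in Lemma 3.7(b) follows an idea of Montgomery-Smith [14]. Lemmas 5.1(a) and 6.1 are essentially Shao's large and moderate deviation theorems [15]; see also [9]. We prove the forms that we need.

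## 3. Characterizing the size of $\mathrm E|T_n|^r$ through the sample extremes

In Sections 3 and 4, $C$ and $c$ are positive absolute constants that may change from line to line, and $\asymp$ means comparability up to such constants.

Let $g$ be the quantile function of $F$, and take $X_i=g(U_i)$ with $U_i$ independent and uniform on $(0,1)$. Let $J=[U_{(1)},U_{(n)}]$. Its endpoints have density $n(n-1)(v-u)^{n-2}$ on $0<u<v<1$.

**Definition 3.1.** For $I=[u,v]\subset(0,1)$ of length $|I|>0$, put
$$
R(I)=g(v)-g(u),\qquad \mu(I)=\frac1{|I|}\int_Ig,\qquad \sigma^2(I)=\frac1{|I|}\int_I(g-\mu(I))^2 .
$$
If $R(I)>0$, define
$$
K=\frac{n\sigma^2}{R^2},\qquad D=\frac{n|\mu|}{\sqrt{R^2+n\sigma^2}},\qquad L=\Big(n\wedge\frac r{\log(e+r/K)}\Big)^{1/2},
$$
with $L=0$ when $K=0$. If $R(I)=0$, put $K=D=L=0$. Finally, let $\Theta(I)=1+D(I)+L(I)$ and $\Theta_{n,r}=\Theta(J)$.

Thus $D(J)$ is a non-centrality parameter of the population truncated to the sample range, while $L(J)$ accounts for fluctuations. Note that $K\le n/4$ and $L^2\le\rho:=r\wedge n$.

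Fix $x\in[1,\infty]$ and put $\phi(t)=(t\wedge x)^r$. For $a\ge1$ and $Y\ge0$,
$$
\phi(at)\le a^r\phi(t),\qquad \phi(s+t)\le2^r(\phi(s)+\phi(t)),\qquad \|\phi(Y)\|_2\le\phi(\|Y\|_{2r}).
$$

The upper bound is proved by removing extreme observations in pairs. In Lemmas 3.2–3.6 we assume $r\ge1$ and put $k=1\vee\lfloor r\wedge(n/4)\rfloor$, so that $k\le\rho\le8k$. For $j\le k$, let
$$
J_j=[U_{(j)},U_{(n+1-j)}],\qquad \mathcal F_j=\sigma(J_1,\dots,J_j),\qquad \Gamma_j=-n\log|J_j|,
$$
and write $R_j=R(J_j)$, $\Theta_j=\Theta(J_j)$ and so on. Given $\mathcal F_j$, the $n-2j$ *inner* points are independent and uniform on $J_j$. Define
$$
H_j=\sum_{i\le j}R_i\Big/\Big(\sum_{i\le j}R_i^2\Big)^{1/2},\qquad N_j=\#\{l:j\le l\le k,\ R_l>R_j/2\},
$$
$$
A_j=\{\Gamma_j-\Gamma_i\le4r\log(k/i)\text{ for all }i<j\},\qquad G_j=\{\Gamma_k-\Gamma_j\ge4r\log(k/j)\}.
$$
The events $A_j\in\mathcal F_j$ decrease with $j$.

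**Lemma 3.1.** *Let $Z$ be a finite sum of independent centred variables bounded by $1$ in modulus, with $\operatorname{Var}Z\le K$. Then $\|Z\|_p\le2p/\log(1+\sqrt{p/K})$ for $p\ge1$.*

**Lemma 3.2.** *On $\{R_j>0\}$, $\ \mathrm E(|T_n|^{2r}\mid\mathcal F_j)^{1/(2r)}\le C(H_j+\sqrt{k/j}\,\Theta_j)$.*

**Lemma 3.3.** *On $\{R_j>0\}$, $\ H_j\le2\max_{i\le j}\sqrt{N_i}$. Moreover, $\mathrm E(N_j^r\mid\mathcal F_j)^{1/(2r)}\le C\Theta_j$.*

**Lemma 3.4.** *For measurable $f\ge0$, $\ \mathrm Ef(J_j)\mathbf 1_{A_j}\le e^{10r}\,\mathrm Ef(J)$.*

**Lemma 3.5.** $\mathrm P(G_j\mid\mathcal F_j)\le4^k(j/k)^r$.

**Lemma 3.6.** *Let $j<k$ and $B_j=A_{j+1}\cap\{R_j>0=R_{j+1}\}$. On $B_j$, let $z$ be the value of $g$ on $J_{j+1}$. Then $\mathrm E\phi(n|z|/R_j)\mathbf 1_{B_j}\le C^r\,\mathrm E\phi(\Theta_{n,r})$.*

**Lemma 3.7.** (a) $\mathrm P\big(1+D(J)\le3(1+|T_n|)\mid J\big)\ge1/2$.

(b) *If $L(I)^2\ge\ell$ for an integer $\ell\ge3$, then $\mathrm P(|T_n|\ge c\sqrt\ell)\ge C^{-r}|I|^n$.*

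**Theorem 3.1.** *There is an absolute constant $C$ such that, for every $F$, $n\ge2$, $r>0$ and $x\in[1,\infty]$,*
$$
C^{-r-1}\,\mathrm E(\Theta_{n,r}\wedge x)^r\le\mathrm E\big((1+|T_n|)\wedge x\big)^r\le C^{r+1}\,\mathrm E(\Theta_{n,r}\wedge x)^r .
$$
*In particular, for $r\ge1$,*
$$
\big\|1+|T_n|\big\|_r\asymp\Big(n(n-1)\iint_{0<u<v<1}\Theta([u,v])^r(v-u)^{n-2}\,du\,dv\Big)^{1/r}.
$$

For fixed $n$ and $r$, $\Theta_{n,r}$ is comparable on $\{\hat\sigma_n>0\}$ to $1+|X_1|/\max_i|X_i-X_1|$. Theorem 3.1 thus contains the finiteness criterion of [10], Theorem 3.1(ii).

The added $1$ cannot be omitted in general, since $T_2\equiv0$ for symmetric $\pm1$ observations. By the next result it can be omitted whenever $\mathrm P(\hat\sigma_n=0)\le1/64$, and so for every continuous $F$.

**Proposition 3.1.** $\mathrm P(|T_n|\ge1/8)\ge1/32-\mathrm P(\hat\sigma_n=0)$.

**Proof of Lemma 3.1.** Bennett's bound gives $\mathrm Ee^{\pm tZ}\le\exp(K(e^t-1-t))$. For $t=\log(1+\sqrt{p/K})$, this is at most $e^{p/2}$. Now use $|Z|^p\le(p/(et))^pe^{t|Z|}$. ∎

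We shall combine Lemma 3.1 with the following elementary bounds, valid for $0<K\le n$:
$$
\begin{aligned}
K\le r:&\quad \log(1+\sqrt{r/K})\ge\tfrac12\log(e+r/K),\qquad K\le2r/\log(e+r/K);\\
K>r:&\quad \log(1+\sqrt{r/K})\ge\tfrac12\sqrt{r/K},\qquad r\le2L^2 .
\end{aligned}\tag{2}
$$

**Proof of Lemma 3.2.** All norms are conditional on $\mathcal F_j$. Let $Y_1,\dots,Y_m$, where $m=n-2j$, be the inner observations, centred at $\mu_j$ and divided by $R_j$. Put
$$
Z=\sum_{i\le m}Y_i,\qquad \Xi=\sum_{i\le m/2}(Y_{2i-1}-Y_{2i})^2 .
$$
For $i\le j$, the number $\mu_j$ lies between $X_{(i)}$ and $X_{(n+1-i)}$. Also, any two observations contribute at least half their squared difference to $Q$. Hence
$$
|S_n|\le n|\mu_j|+\sum_{i\le j}R_i+R_j|Z|,\qquad 2Q\ge\sum_{i\le j}R_i^2+R_j^2\,\Xi, \tag{3}
$$
and therefore
$$
|T_n|\le\sqrt2H_j+\big(D_j\sqrt{1+K_j}+|Z|\big)R_j/\sqrt Q .
$$
By Lemma 3.1, (2) and $|Z|\le n$, we have $\|Z\|_{4r}\le CL_j^2$ if $K_j\le r$, and $\|Z\|_{4r}\le C\sqrt{rK_j}$ otherwise. In both cases,
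$$
\|Z\|_{4r}\le CL_j\sqrt{\rho+K_j}.
$$

The terms of $\Xi$ are independent and lie in $[0,1]$. Their total mean $\nu=2\lfloor m/2\rfloor K_j/n$ satisfies $K_j-j\le\nu\le n$, because $K_j\le n/4$. Chernoff's inequality gives $\mathrm P(\Xi\le\nu/2\mid\mathcal F_j)\le e^{-\nu/8}$. Splitting according to this event,
$$
\sqrt{\rho+K_j}\,\Big\|\frac{R_j}{\sqrt Q}\Big\|_{4r}\le2\Big\|\sqrt{\frac{\rho+\nu}{j+\Xi}}\Big\|_{4r}\le C\sqrt{\frac\rho j}\Big(1+\sqrt{1+\nu/\rho}\;e^{-\nu/(32r)}\Big).
$$
The last bracket is bounded, both when $\rho=r$ and when $\rho=n$. Hölder's inequality completes the proof. ∎

**Proof of Lemma 3.3.** Let $N=\max_{i\le j}N_i$. Then $R_{i+N}\le R_i/2$ whenever $i+N\le j$. Consequently,
$$
\sum_{i\le j}R_i\le2\sum_{i\le N\wedge j}R_i\le2\sqrt N\Big(\sum_{i\le j}R_i^2\Big)^{1/2}.
$$

For the second claim, we may assume $R_j>0$. If $K_j>r$, then $N_j\le r\le2L_j^2$. Otherwise, note that $N_j\le1+M$, where $M$ counts the inner observations at distance more than $R_j/4$ from $\mu_j$. Given $\mathcal F_j$, $M$ is binomial with mean at most $16K_j$. Lemma 3.1, (2) and $M\le n$ give $\|M\|_r\le CL_j^2$. ∎

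**Proof of Lemma 3.4.** On nested intervals $I_1\supset\dots\supset I_j$, the endpoints of $J_1,\dots,J_j$ have density
$$
\frac{n!}{(n-2j)!}|I_j|^{n-2j}\le n(n-1)\,n^{2(j-1)}|I_j|^{n-2j}.
$$
Put $\theta=n/k\ge2$. Since $\sum_{i\le k}\log(k/i)\le k$,
$$
\mathbf 1_{A_j}\le e^{8r}\prod_{i<j}(|J_j|/|J_i|)^{2+\theta}.
$$
For $b>0$, we have $\iint_{[u,v]\supset I}(v-u)^{-2-b}\,du\,dv\le b^{-2}|I|^{-b}$. Integrate out $I_1,\dots,I_{j-1}$ in turn, using $b=\theta,2\theta,\dots,(j-1)\theta$. The density of $J_j$ on $A_j$ is then seen to be at most
$$
e^{8r}\Big(\frac{k^{j-1}}{(j-1)!}\Big)^2n(n-1)|I_j|^{n-2}\le e^{8r+2k}\,n(n-1)|I_j|^{n-2}.
$$
Finally, $k\le r$. ∎

**Proof of Lemma 3.5.** We may assume $j<k$, so that $k\le n/4$. Let $j\le i<k$. Given $\mathcal F_i$, the ratio $|J_{i+1}|/|J_i|$ is the range of $m=n-2i\ge n/2+2$ uniform variables. Hence
$$
\mathrm E\big(e^{(\Gamma_{i+1}-\Gamma_i)/4}\mid\mathcal F_i\big)=\frac{m(m-1)}{(m-n/4)(m-1-n/4)}\le4 .
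$$
Multiply over $i$ and apply Markov's inequality. ∎

**Proof of Lemma 3.6.** Again $2\le k\le n/4$. For each atom $z$ of $F$, let $P_z$ be the interval $\{g=z\}$. Put $\omega=k^{4r/n}\le e^r$ and
$$
\Omega_z=\{I:R(I)>0,\ |I|\le\omega|I\cap P_z|\}.
$$
On $B_j$, all inner points belong to $P_z$ and $|J_j|/|J_j\cap P_z|\le(k/j)^{4r/n}$.

Given $J_j=I$, the inner points all belong to $P_z$ with probability $(|I\cap P_z|/|I|)^{n-2j}$. Since $(k/j)^{8rj/n}\le e^r$, the exponent may be replaced by $n-2$ at the cost of a factor $e^r$. By Lemma 3.4, the expectation in question is therefore at most
$$
e^{11r}\sum_z\iint_{\Omega_z}\phi\big(n|z|/R(I)\big)\,n(n-1)|I\cap P_z|^{n-2}\,du\,dv. \tag{4}
$$

Put $\varepsilon=e^{-3r}$. From $I\in\Omega_z$, form $I'\subset I$ by moving each endpoint that lies outside $P_z$ towards $P_z$, multiplying its distance to $P_z$ by $\varepsilon$. This map is injective, with Jacobian at least $\varepsilon^2$. For almost every $I$, we have $0<R(I')\le R(I)$. Moreover,
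$$
n(\omega-1)\le4r\omega\log k\le4r^2e^r\le e^{3r},
$$
so $|I'\setminus P_z|\le|I'|/n$. The images belonging to different atoms are therefore disjoint.

The same bound gives $n|\mu(I')-z|\le R(I')$ and $K(I')\le1$. Hence
$$
n|z|/R(I)\le n|z|/R(I')\le1+\sqrt2D(I')\le\sqrt2\,\Theta(I').
$$
As $|I\cap P_z|\le|I'|$, a change of variables bounds (4) by $e^{11r}\varepsilon^{-2}2^{r/2}\,\mathrm E\phi(\Theta(J))$. ∎

**Proof of Lemma 3.7.** (a) Condition on $J$, assume $R>0$, and put $s^2=R^2+n\sigma^2$. Both $(S_n-n\mu)^2$ and $Q\le\sum_i(X_i-\mu)^2$ have conditional mean at most $s^2$. With probability at least $1/2$, both are at most $4s^2$. In that case (1) gives $D\le2+2\sqrt2|T_n|$.

(b) Condition on all $U_i$ lying in $I$, an event of probability $|I|^n$, and rescale so that $R(I)=1$. The hypothesis implies $\ell\le\rho$ and $K\ge re^{-r/\ell}$. Split the indices into $b$ blocks of size $m=\lfloor n/\ell\rfloor$ and a remainder of size less than $m$. Then $\ell\le b\le2\ell$, and
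$$
\lambda:=m\sigma^2\ge K/(2\ell)\ge e^{-r/\ell}/2 .
$$

Represent the observations as
$$
X_i=\tfrac12(\xi_i+\xi_i')+\epsilon_id_i,\qquad d_i=\tfrac12(\xi_i-\xi_i'), \tag{5}
$$
where the $\xi_i,\xi_i'$ are independent copies of the observations and the $\epsilon_i$ are independent random signs. For a given block, let
$$
\Delta=\sum d_i^2,\qquad \Sigma=\sum\big((\xi_i-\mu)^2+(\xi_i'-\mu)^2\big),\qquad Y=\Sigma+2\lambda .
$$
Then $\mathrm E\Delta=\lambda/2$, $\mathrm E\Delta^2\le\lambda^2/4+\lambda/8$ and $\mathrm EY=4\lambda$. Thus $\mathrm E\Delta\mathbf 1\{\Delta\ge Y/16\}\ge\lambda/4$, and the Cauchy–Schwarz inequality gives
$$
\mathrm P(\Delta\ge Y/16)\ge(4+2/\lambda)^{-1}\ge p:=e^{-r/\ell}/8 .
$$
Outside an event of probability $p/2$, $Y$ lies in $[2\lambda,8\lambda/p)$. This range is covered by at most $4/p$ intervals $[s,2s)$ with $s\ge2\lambda$. For one such $s$,
$$
\mathrm P(\Delta\ge s/16,\ \Sigma\le2s)\ge p^2/8 .
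$$

The remainder has $\Sigma\le2s$ with probability at least $1/2$. This happens together with the displayed event for all $b$ blocks with probability at least $\frac12(p^2/8)^{2\ell}\ge C^{-r}$. Fix such $\xi_i,\xi_i'$. Then $Q\le2s(b+1)$ for every choice of signs.

With probability at least $1/2$, the observations in the first two blocks are not all equal, so that $Q>0$. Fix the signs in those blocks and in the remainder. Then $S_n$ is a constant plus $b-2$ independent block sums $\sum\epsilon_id_i$.

By symmetry and the Paley–Zygmund inequality, each block sum has a prescribed sign and modulus at least $\sqrt\Delta/2$ with probability at least $3/32$. Prescribing the sign of the constant, we obtain with probability at least $(3/32)^b$ that
$$
|T_n|\ge\frac{b-2}{16\sqrt{b+1}}\ge c\sqrt\ell .\qquad∎
$$

**Proof of Theorem 3.1.** *Upper bound.* Suppose first that $r\ge1$. On $\{R_1=0\}$, we have $T_n=0$. Let $\tau$ be the least $j$ for which $G_j$ occurs; note that $G_k$ always does. If $i<j\le\tau$, then
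$$
\Gamma_j-\Gamma_i\le\Gamma_k-\Gamma_i<4r\log(k/i),
$$
so $A_j$ occurs for all $j\le\tau$. Distinguishing between $R_\tau>0$ and $R_\tau=0$, we find that
$$
\{R_1>0\}\subset\bigcup_{j\le k}\big(A_j\cap G_j\cap\{R_j>0\}\big)\ \cup\ \bigcup_{j<k}B_j. \tag{6}
$$
Since $k\le2^r$, it suffices to bound the contribution of each event.

By Lemmas 3.3 and 3.4,
$$
\mathrm E\phi(H_j)\mathbf 1_{A_j\cap\{R_j>0\}}\le2^r\sum_{i\le j}\mathrm E\phi(\sqrt{N_i})\mathbf 1_{A_i}\le C^r\sum_{i\le j}\mathrm E\phi(\Theta_i)\mathbf 1_{A_i}\le C^r\,\mathrm E\phi(\Theta_{n,r}). \tag{7}
$$
On $\{R_j>0\}$, the Cauchy–Schwarz inequality and Lemmas 3.2 and 3.5 give
$$
\mathrm E\big(\phi(1+|T_n|)\mathbf 1_{G_j}\mid\mathcal F_j\big)\le\phi\big(C(H_j+\sqrt{k/j}\,\Theta_j)\big)\,2^k(j/k)^{r/2}\le C^r\big(\phi(H_j)+\phi(\Theta_j)\big).
$$
Integrate over $A_j\cap\{R_j>0\}$, and apply (7) and Lemma 3.4. This handles the first union in (6).

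On $B_j$, all inner observations equal $z$. Arguing as for (3), we get $1+|T_n|\le C(H_j+n|z|/R_j)$. Now (7) and Lemma 3.6 handle the second union.

If $r<1$, use Lemma 3.2 with parameter $1$ and $j=1$. It gives $\mathrm E(T_n^2\mid J)\le C(1+D(J))^2$, and Jensen's inequality yields the bound.

*Lower bound.* Write $\mathcal M=\mathrm E\phi(1+|T_n|)\ge1$. By Lemma 3.7(a), $\mathrm E\phi(1+D(J))\le2\cdot3^r\mathcal M$. Furthermore,
$$
\mathrm E\phi(L(J))\le3^{r/2}+2^{r/2}\sum_{3\le\ell\le\rho}\phi(\sqrt\ell)\,\mathrm P(L(J)^2\ge\ell).
$$
The sum has at most $2^r$ terms. Consider a non-zero one, and define $y\ge0$ by $e^{-y/n}=\sup\{|I|:L(I)^2\ge\ell\}$. Lemma 3.7(b) gives $\phi(\sqrt\ell)e^{-y}\le C^r\mathcal M$, while
$$
\mathrm P(L(J)^2\ge\ell)\le\mathrm P(|J|\le e^{-y/n})=e^{-y}\big(1+n(e^{y/n}-1)\big)\le(1+y)e^{y/n}e^{-y}.
$$
If $y\le2r\log\rho$, then $(1+y)e^{y/n}\le(1+2r^2)e^{2r}$, and the term is at most $C^r\mathcal M$. Otherwise, since $n\ge3$, the probability is at most $Ce^{-y/4}\le C\rho^{-r/2}$, and the term is at most $C$. ∎

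**Proof of Proposition 3.1.** Use (5) without conditioning. Let $\Delta=\sum_{i\le n}d_i^2$, and let $Q^*\ge Q$ be the centred sum of squares of all $2n$ variables $\xi_i,\xi_i'$. Then $\Delta\le Q^*/2$, and exchangeability gives $\mathrm E(\Delta\mid Q^*)\ge Q^*/4$. Hence $\mathrm P(\Delta\ge Q^*/8)\ge1/3$.

As in Lemma 3.7(b), $|S_n|\ge\sqrt\Delta/2$ with conditional probability at least $3/32$. So $\mathrm P(S_n^2\ge Q/32)\ge1/32$, and (1) applies. ∎

## 4. Two consequences regarding tails and arrays

Let $t_n(y)$ be the least $t$ with $\mathrm P(1+|T_n|>t)\le e^{-y}$. Let $\theta_n(y)$ be the least $t$ with $\mathrm P(\Theta_{n,y}>t)\le e^{-y}$.

**Theorem 4.1.** *For every $\eta\in(0,1]$, there is a constant $C_\eta$ such that, for every $F$, $n\ge2$ and $y\ge C_\eta$,*
$$
t_n(y)\le C_\eta\,\theta_n((1+\eta)y),\qquad \theta_n(y)\le C_\eta\,t_n((1+\eta)y).
$$

**Proof.** With $C$ as in Theorem 3.1, choose $\delta\in(0,1)$ such that $C^\delta\le e^{\eta/2}$, and put $r=\delta y$. For large $y$, we have $2C^{r+1}\le e^{\eta y}$.

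Let $Y,Y'$ be $1+|T_n|$ and $\Theta_{n,r}$, in either order. Suppose that $\mathrm P(Y'>t)\le e^{-(1+\eta)y}$, and take $x=te^{2/\delta}$. Then
$$
\mathrm P(Y>x)\le C^{r+1}x^{-r}\,\mathrm E(Y'\wedge x)^r\le C^{r+1}\big(e^{-2y}+e^{-(1+\eta)y}\big)\le e^{-y}.
$$
It remains to note that $\Theta_{n,r}\le\Theta_{n,(1+\eta)y}$ and $\Theta_{n,y}\le\delta^{-1/2}\Theta_{n,r}$. ∎

**Theorem 4.2.** *Let $T^{(i)}$ and $D^{(i)}=D(J)$ correspond to arbitrary distributions $F_i$ and sample sizes $n_i\ge2$. Assume that $T^{(i)}\xrightarrow{d}T$, and let $r>0$. Then $\mathrm E|T^{(i)}|^r\to\mathrm E|T|^r<\infty$ if and only if*
$$
\lim_{y\to\infty}\limsup_{i\to\infty}\mathrm E\,(D^{(i)})^r\,\mathbf 1\{D^{(i)}>y\}=0 .
$$

**Proof.** Convergence of the moments is equivalent to the same condition with $|T^{(i)}|$ in place of $D^{(i)}$. By Lemma 3.7(a),
$$
\mathrm E(1+D)^r\mathbf 1\{1+D>3y\}\le2\cdot3^r\,\mathrm E(1+|T_n|)^r\mathbf 1\{1+|T_n|>y\}.
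$$
Conversely, put $p=2(r\vee1)$. Lemma 3.2 with $j=1$ gives $\mathrm E(|T_n|^p\mid J)\le C_r(1+D)^p$. Hence, for every $s>0$,
$$
\mathrm E|T_n|^r\mathbf 1\{|T_n|>y\}\le C_r\,\mathrm E(1+D)^r\mathbf 1\{D>s\}+C_r\,y^{r-p}(1+s)^p .
$$
Let $i$, $y$ and $s$ tend to infinity, in this order. ∎

**Example 4.1.** Let $\mathrm P(X>t)=1/t$ for $t\ge1$. The ratio $z=X_{(1)}/X_{(n)}$ has density $(n-1)(1-z)^{n-2}$. After scaling by $X_{(1)}$,
$$
R=\frac{1-z}z,\qquad \mu\asymp\log(e/z),\qquad \sigma^2\asymp\frac{(1-z)^2}z,\qquad D\asymp\frac{nz\log(e/z)}{(1-z)\sqrt{1+nz}} .
$$
For a lower bound on $\|D\|_r$, integrate over $r/(4n)\le z\le r/(2n)$. For an upper bound, use $(1-z)D\le C\sqrt{r+nz}\,\log(en/r)$. Since $L\le\sqrt r$, Theorem 3.1 gives
$$
\|T_n\|_r\asymp\sqrt r\,\log(en/r)\qquad\text{for all }1\le r\le n-2 .
$$

## 5. Regularity and comparison with the self-normalized sum

From now on, $F$ is fixed and non-degenerate, and constants may depend on it. Put $w=|\mathrm EX|/\|X\|_2$ if $\mathrm EX^2<\infty$, and $w=0$ otherwise. Let $\kappa=(1-w^2)^{-1/2}$.

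**Definition 5.1.** We call $F$ *regular* if it has no atom outside the origin and $\mathrm E|T_{n_0}|^{r_0}<\infty$ for some $n_0\ge2$ and $r_0>0$.

By [10], Theorem 5.1, a continuous $F$ is regular exactly when $\sup_x\mathrm P(|X-x|\le h|x|)=O(h^\lambda)$ for some $\lambda>0$.

**Lemma 5.1.** (a) *For every $\varepsilon>0$, there is $\delta>0$ such that $\mathrm P(|W_n|>(w+\varepsilon)\sqrt n)\le e^{-\delta n}$ for large $n$.*

(b) *For every $\delta>0$, there is $c>0$ such that $\mathrm P(|W_n|\ge c\sqrt n)\ge e^{-\delta n}$ for large $n$.*

**Lemma 5.2.** *If $F$ is regular, then $\|T_n\|_{\gamma n}=O(\sqrt n)$ for some $\gamma>0$.*

**Theorem 5.1.** (i) *If $r>0$ and $\mathrm E|T_{n_0}|^r<\infty$ for some $n_0\ge2$, then $\mathrm E|T_n|^r/\mathrm E|W_n|^r\to\kappa^r$.*

(ii) *The relation $\|T_n\|_{r_n}/\|W_n\|_{r_n}\to\kappa$ holds for every sequence $1\le r_n=o(n)$ if and only if $F$ is regular.*

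**Proof of Lemma 5.1.** (a) Let $X'=X\mathbf 1\{|X|\le t\}$. Then $|\mathrm EX'|/\|X'\|_2\to w$ as $t\to\infty$. When $\mathrm EX^2=\infty$, this follows from the bound $|\mathrm EX'|\le s+\mathrm P(|X|>s)^{1/2}\|X'\|_2$, valid for every $s>0$. By the Cauchy–Schwarz inequality,
$$
|W_n|\le\frac{|\sum X_i'|}{(\sum X_i'^2)^{1/2}}+\big(\#\{i\le n:|X_i|>t\}\big)^{1/2}.
$$
Fix a large $t$ and apply Hoeffding's inequality to the three sums.

(b) There is an interval $I$ with $|I|>e^{-\delta/2}$ and $\mu(I)\ne0$. Otherwise the monotone function $g$ would vanish near both $0$ and $1$, and hence everywhere. Condition on all $U_i$ lying in $I$ and use the law of large numbers. ∎

**Proof of Lemma 5.2.** Take $m=\lfloor n/n_0\rfloor\ge n/(2n_0)$ disjoint blocks of size $n_0$. At least half of them satisfy
$$
\sum(X_i-S_n/n)^2\le2Q/m\le4n_0\hat\sigma_n^2 .
$$
Such a block has its mean within $2\hat\sigma_n$ of $S_n/n$, and its sample variance is at most $8\hat\sigma_n^2$.

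Suppose that $|T_n|>y\sqrt n$ with $y\ge4$. The mean of such a block then exceeds $y\hat\sigma_n/2$ in modulus. As $F$ has no non-zero atom, the block is a.s. non-constant, so its $t$-statistic exceeds $y/4$ in modulus. With $\gamma=r_0/(8n_0)$, it follows that
$$
\mathrm P(|T_n|>y\sqrt n)\le2^m\,\mathrm P(|T_{n_0}|>y/4)^{m/2}\le(C/y)^{2\gamma n}\qquad(y\ge C).
$$
Integrate this bound. ∎

**Proof of Theorem 5.1.** Let $r$ be fixed in case (i). In case (ii), let $r=r_n$ and assume first that $F$ is regular. Fix $\varepsilon\in(0,1-w)$ and put $\mathcal B=\{|W_n|>(w+\varepsilon)\sqrt n\}$. We claim that, for some $\delta>0$ and all large $n$,
$$
\mathrm E(|T_n|+|W_n|)^r\mathbf 1_{\mathcal B}\le(C\sqrt n)^re^{-\delta n}. \tag{8}
$$
In case (ii), this follows from Lemmas 5.1(a) and 5.2 and the Cauchy–Schwarz inequality.

In case (i), let $T_B$ and $W_B$ denote the statistics of the subsample indexed by $B$. Let $R$ be the sample range, and suppose $R>0$. If $|B|=n_0$ and $B$ contains a minimal and a maximal observation, then $|S_n|/n\le R(1+|T_B|)$. Since $Q\ge R^2/2$, we get in all cases
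$$
|T_n|+|W_n|\le3n\max_{|B|=n_0}(1+|T_B|).
$$
Moreover, $|W_n|\le\sqrt{n_0}+|W_{B^c}|$ for every $B$ of size $n_0$, and $W_{B^c}$ is independent of $T_B$. For large $n$, the left side of (8) is therefore at most
$$
n^{n_0}(3n)^r\,\mathrm E(1+|T_{n_0}|)^r\;\mathrm P\big(|W_{n-n_0}|>(w+\varepsilon/2)\sqrt{n-n_0}\big).
$$
Lemma 5.1(a) now proves (8).

By Lemma 5.1(b), $\mathrm E|W_n|^r\ge(c\sqrt n)^re^{-\delta n/2}$. Since $r=o(n)$, the left side of (8) is $o(\mathrm E|W_n|^r)$. Outside $\mathcal B$, (1) gives
$$
\sqrt{1-1/n}\,|W_n|\le|T_n|\le(1-(w+\varepsilon)^2)^{-1/2}|W_n| .
$$
As $\varepsilon$ is arbitrary, all limit points of $\|T_n\|_r/\|W_n\|_r$ lie in $[1,\kappa]$. This settles the case $w=0$.

If $w>0$, the same estimates give $\limsup\|W_n\|_r/\sqrt n\le w$. By the law of large numbers, $|T_n|/\sqrt n\to\kappa w$ in probability, so $\liminf\|T_n\|_r/\sqrt n\ge\kappa w$. The ratio again tends to $\kappa$.

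It remains to prove necessity in (ii). Taking $r_n=1$ shows that some moment is finite. Suppose that $z\ne0$ is an atom of mass $p$, and choose a bounded set $A\not\ni z$ of mass $q>0$. If $X_1\in A$ and $X_2=\dots=X_n=z$, then $|T_n|=|S_n|/|X_1-z|\ge cn$ for large $n$. For $r_n=n/\sqrt{\log n}$, this gives
$$
\|T_n\|_{r_n}\ge cn\,(qp^{n-1})^{1/r_n}=n^{1-o(1)}, \tag{9}
$$
whereas $|W_n|\le\sqrt n$. ∎

## 6. Convergence

We use two known results. The first is due to Giné, Götze and Mason [5].

**Theorem 6.1.** *If $\{W_n\}$ is tight, then $\sup_n\mathrm E\exp(\lambda W_n^2)<\infty$ for some $\lambda>0$. In particular, $\|W_n\|_r\le C\sqrt r$ for all $n$ and $r\ge1$.*

The second is the theorem of Chistyakov and Götze [1]. We express their conditions as attraction without centring; see [4], Section XVII.5.

**Theorem 6.2.** *If $T_n\xrightarrow{d}T$ and $\mathrm P(|T|=1)<1$, then there are $a_n>0$ such that $S_n/a_n$ converges in distribution to a non-degenerate stable law, of some index $\alpha\in(0,2]$.*

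Since $\mathrm P(Q=0)\to0$, (1) shows that tightness of $\{T_n\}$ implies tightness of $\{W_n\}$. In that case $w=0$ and $T_n-W_n\to0$ in probability. Theorems 5.1(i) and 6.1 thus give the following result, which contains Theorem 6.2 of [10].

**Corollary 6.1.** *Let $\{T_n\}$ be tight and $\mathrm E|T_{n_0}|^r<\infty$ for some $n_0$. Then $\mathrm E|T_{n_i}|^r\to\mathrm E|T|^r<\infty$ along every subsequence with $T_{n_i}\xrightarrow{d}T$.*

We now let the order grow. Any limit $T$ is non-zero with positive probability, by Proposition 3.1.

**Theorem 6.3.** *Assume that $T_n\xrightarrow{d}T$. Then*
$$
\|T_n\|_{r_n}/\|T\|_{r_n}\to1\qquad\text{for every sequence }1\le r_n=o(n)
$$
*if and only if $F$ is regular and $\mathrm P(|T|=1)<1$.*

The range is optimal. For standard normal $F$, we have $\|T_n\|_r/\|T\|_r=\|\hat\sigma_n^{-1}\|_r$. If $r/n\to\theta\in(0,1)$, Stirling's formula shows that this tends to $\sqrt e\,(1-\theta)^{(1-\theta)/(2\theta)}>1$.

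**Proof.** Let $F$ be regular and $\mathrm P(|T|=1)<1$. By Theorem 5.1(ii), we may replace $T_n$ by $W_n$. Passing to subsequences, we may assume that $r_n$ converges or tends to infinity.

In the first case, Theorem 6.1 supplies uniform integrability. In the second, Lemma 6.1 below gives $\|W_n\|_{r_n}\sim c_*\sqrt{r_n}$. Letting $n\to\infty$ before $r\to\infty$ in that lemma gives $\|T\|_r\sim c_*\sqrt r$ as well.

Conversely, suppose that the convergence holds. Theorem 6.1 gives $\|T\|_r\le C\sqrt r$. The choice $r_n=1$ shows that some moment is finite, and (9) rules out non-zero atoms. So $F$ is regular. For $r_n=n/\sqrt{\log n}$, Theorem 5.1(ii) and Lemma 5.1(b) give
$$
\|T\|_{r_n}\sim\|W_n\|_{r_n}\ge c\sqrt n\,e^{-\sqrt{\log n}}\to\infty .
$$
This excludes $|T|=1$ a.s. ∎

**Lemma 6.1.** *Under the assumptions of Theorem 6.2, there is $c_*\in(0,\infty)$ such that $\|W_n\|_r/\sqrt r\to c_*$ whenever $r\to\infty$ and $n/r\to\infty$.*

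**Proof.** Let $\varsigma^2$ and $\Pi$ be the Gaussian variance and the Lévy measure of the stable limit. Let $f$ be smooth and bounded, with bounded derivatives and $f(0)=0$. By the convergence criterion for triangular arrays ([4], Section XVII.2), there is a constant $b$, not depending on $f$, such that
$$
m\,\mathrm Ef(X/a_m)\to\mathcal Af:=bf'(0)+\tfrac12\varsigma^2f''(0)+\int\big(f(x)-f'(0)\sin x\big)\,\Pi(dx). \tag{10}
$$
Put $a=a_{\lfloor n/r\rfloor}$, $Y=S_n/(ra)$ and $Z=V_n^2/(ra^2)$, so that $W_n/\sqrt r=Y/\sqrt Z$. For real $s$ and $t>0$, (10) yields
$$
r^{-1}\log\mathrm Ee^{r(sY-tZ)}\to\Lambda(s,t):=\mathcal A(e^{sx-tx^2}-1).
$$
The limit is finite, smooth and strictly convex in $s$. Also, $\Lambda(0,t)=-\beta t^{\alpha/2}$ with $\beta>0$.

Under the probability measure with density proportional to $e^{-rtZ}$, the Gärtner–Ellis theorem ([3], Theorem 2.3.6) gives a large deviation principle for $Y$ with speed $r$. Apply Varadhan's lemma ([3], Theorem 4.3.1) to $\log(|y|\vee\varepsilon)$, and let $\varepsilon\to0$. The moment condition of that lemma holds because $\Lambda(\pm1,t)<\infty$. We obtain
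$$
\sqrt{2et}\,\|Ye^{-tZ}\|_r\to h(t):=\sqrt{2et}\,\sup_y|y|\exp\big(-\sup_s(sy-\Lambda(s,t))\big)>0 .
$$
Put $c_*=\sup_th(t)$. Since $z^{-1/2}=\max_{t>0}\sqrt{2et}\,e^{-tz}$, we have $\liminf\|W_n\|_r/\sqrt r\ge c_*$. In particular, $c_*<\infty$ by Theorem 6.1.

For the upper bound, fix $M>1$. On $[1/M,M]$, finitely many values of $t$ approximate the above maximum within any prescribed factor. Hence
$$
\limsup\big\|W_n\mathbf 1\{1/M\le Z\le M\}\big\|_r/\sqrt r\le c_* .
$$
Next,
$$
\mathrm P(Z<1/M)\le e^r\,\mathrm Ee^{-rMZ}=\exp\big(r(1-\beta M^{\alpha/2}+o(1))\big).
$$
By the Cauchy–Schwarz inequality and Theorem 6.1, the contribution of $\{Z<1/M\}$ vanishes as $M\to\infty$.

Finally, for $t>0$, put
$$
Y'=\frac1r\sum_{i\le n}\frac{X_i}a\,e^{-tX_i^2/a^2},\qquad N=\frac1r\sum_{i\le n}\big(1-e^{-tX_i^2/a^2}\big).
$$
On $\{Z>M\}$, the Cauchy–Schwarz inequality gives $|W_n|/\sqrt r\le|Y'|/\sqrt M+\sqrt N$. By (10), the sum $rY'$ has mean and variance $O(r)$. Its terms are bounded, so Lemma 3.1 gives $\|Y'\|_r=O(1)$ for fixed $t$. Likewise,
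$$
\|N\|_r\le\mathrm EN+\frac2{\log(1+(\mathrm EN)^{-1/2})},\qquad \mathrm EN\to\beta t^{\alpha/2}.
$$
Letting $M\to\infty$ and then $t\to0$ disposes of $\{Z>M\}$. ∎

Our last example shows that convergence along a subsequence alone does not suffice in Corollary 6.1, even for regular $F$. The condition of Theorem 4.2 is therefore not automatic.

**Example 6.1.** Let $n_i=2^{10^i}$ and $X=\xi U$, where $U$ is uniform on $[1,2]$ and independent of $\xi$. For $i\ge1$, let $\xi$ take each of the values $\pm n_i^2$ with probability $i/(2n_i)$, and let $\xi=1$ otherwise. Since $\log|X|$ has a bounded density, $\mathrm E|T_n|^r<\infty$ for all $r<n-1$, by [10], Theorem 5.1.

In a sample of size $n_i$, the number of observations with $|\xi|=n_i^2$ is binomial with mean $i$, and these observations are symmetric. With probability tending to one, all the others are bounded by $2n_i^{1/5}$, so their total contribution is $o(n_i^2)$. Hence $T_{n_i}\xrightarrow{d}N(0,1)$.

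On the other hand, with probability asymptotic to $e^{-i}$, every observation has $|\xi|<n_i^2$. Given this event, the observations have mean at least $1$ and $V_{n_i}\le2n_i^{7/10}$. Chebyshev's inequality then gives $|T_{n_i}|\ge cn_i^{3/10}$ with conditional probability tending to one. Thus $\mathrm E|T_{n_i}|^r\to\infty$ for every $r>0$.
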